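# Short proofs of the main spectral theorems for aperiodic graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the three principal theorems of G. Sofer's thesis on aperiodic graphs: zero measure Cantor spectrum, gap labelling, and the list of open gaps of the Sturmian comb. We use no periodic orbit expansions, nodal counts or spectral trees. The first theorem is false under the hypotheses printed in the thesis. We give a counterexample, and prove the theorem under one further generic condition, due to Band and Sofer. The other two are proved in full, and gap labelling is extended to all metric tiling graphs. Our argument for the comb does not use the Band–Beckus–Loewy theorem that all gaps of Sturmian Hamiltonians are open, and in fact reproves it.

## 1. Introduction

This paper concerns graphs obtained by chaining finitely many tiles in the order prescribed by a subshift. The thesis [S] has one principal theorem about them in each of its three parts. We reprove all three, guided by one question:

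*How much of the spectral theory of such a graph can be read from the Möbius maps attached to its tiles?*

### The existing proofs

Zero measure spectrum under Boshernitzan's condition is due to Damanik and Lenz [DL] for Schrödinger operators, and to Beckus and Pogorzelski [BP] for Jacobi matrices. The proof for tiling graphs [S, BS2] expands the $m$-function over periodic orbits, reconstructs the whole sequence of tiles from it, and derives an oracle theorem from Kotani theory.

Gap labelling by rotation numbers goes back to Johnson [J]; see [DFZ] for Jacobi matrices. The proof for decorated graphs [S, BS1] uses nodal surpluses and a spectral flow, and then transfers the result from metric to discrete graphs.

Band, Beckus and Loewy [BBL1, BBL2] solved the Dry Ten Martini Problem for Sturmian Hamiltonians by classifying the bands of all periodic approximants. The proof for the comb in [S] carries this classification over to graphs and compares two spectral trees.

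### From graphs to Möbius maps

We eliminate the interior of each tile, as in [E], and are left with an energy-dependent Jacobi matrix. For discrete graphs this reduction also appears in [S].

- **Zero measure.** We prove the part of Kotani theory that we need, using Kotani's estimate (see [Si]) and the argument of Breimesser–Pearson [BrP] and Remling [R]. As in [K], the contradiction comes from a past with two futures. So only the first tile has to be recognized, and one asymptotic term suffices.
- **Gap labelling.** Sylvester's law of inertia replaces the nodal count, and Johnson's argument then takes a few lines.
- **Open gaps.** This is the main new step. At a closed gap, two circle maps undergo a Euclidean algorithm that drives both to the identity while preserving their commutator. Invariance of the commutator is the classical Fricke–Vogt invariant [BIST]. The descent recalls Hölder's proof that Archimedean ordered groups are abelian.

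Section 2 states the results and Section 3 gives the reduction. Sections 4–6 contain the three proofs, and Section 7 the counterexample.

## 2. Models and main results

### 2.1. Dynamical systems

Let $\Omega\subset\mathcal A^{\mathbb Z}$ be a subshift over a finite alphabet, with shift $S$ and ergodic measure $\mu$. A minimal $\Omega$ satisfies *Boshernitzan's condition* if, for some such $\mu$, some $\delta>0$ and infinitely many $n$, all nonempty cylinders of length $n$ have measure at least $\delta/n$.

For irrational $\alpha\in(0,1)$, the *Sturmian subshift* $\Omega_\alpha$ is the orbit closure of $n\mapsto\chi_{[1-\alpha,1)}(n\alpha\bmod1)$. It is minimal and uniquely ergodic.

### 2.2. Graphs

A *tile* $T_a$, $a\in\mathcal A$, is a compact connected metric graph with two distinct marked vertices $v_1^a,v_2^a$. The *tiling graph* $\Gamma_\omega$ is the chain of tiles $T_{\omega(n)}$, with $v_2$ of tile $n-1$ glued to $v_1$ of tile $n$ at a vertex $o_n$. Its Kirchhoff Laplacian is $H_\omega$. Metric decorated $\mathbb Z$-graphs are the case where each tile is an edge of a fixed length with a compact graph attached at one end.

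A *discrete decorated $\mathbb Z$-graph* is the path $\mathbb Z$ with a finite graph $G_{\omega(n)}$ attached by its base vertex at each $n$. The *Sturmian comb* has $\omega\in\Omega_\alpha$, with a pendant vertex attached wherever $\omega(n)=1$.

For uniquely ergodic $\Omega$, the integrated density of states $N(E)$ is the limiting number of eigenvalues $\le E$ of long truncations, per unit length or per vertex. Its values outside the almost sure spectrum form the set $\mathcal{GL}$ of *gap labels*. We write $\overline L$ and $\overline V$ for the $\mu$-averages of the length of $T_{\omega(0)}$ and of the number of vertices of $G_{\omega(0)}$.

### 2.3. Statement of main results

**Assumption 2.1.**

1. Each $T_a$ has a unique shortest edge $e_a$ at $v_1^a$, and the lengths $\ell_a$ of these edges are distinct.
2. At most one tile is an interval, that is, a single edge from $v_1$ to $v_2$. For every other tile, the far end of $e_a$ never has degree two in $\Gamma_\omega$.
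3. For a non-interval tile, let $s_a=\ell_a$ if $v_1^a$ has degree one in $T_a$, and $s_a=0$ otherwise. If there is an interval tile, of length $L$, then no difference $s_a-s_b$ is a nonzero multiple of $L$.

Conditions (1) and (2) follow from the hypotheses of [S, Theorem 3.3]. Condition (3) was introduced in [BS2]. It is generic, and automatic if there are only two tiles or no interval tile. Example 7.1 shows that it cannot be omitted.

**Theorem 2.2** (cf. [S, Theorem 3.3]). *Let $\Omega$ be minimal and aperiodic, satisfying Boshernitzan's condition, and let Assumption 2.1 hold. Then $\operatorname{Spec}(H_\omega)$ does not depend on $\omega$ and is Lebesgue null. After removal of a discrete set of isolated eigenvalues, it is closed, nowhere dense and without isolated points.*

The *Schwartzman group* $\mathfrak S_\Omega$ consists of the mean rotation rates of continuous maps from the suspension of $\Omega$ to $\mathbb R/\mathbb Z$. For $\Omega_\alpha$ it is known to be $\mathbb Z+\alpha\mathbb Z$.

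**Theorem 2.3** (cf. [S, Theorems 5.3 and 5.5]). *Let $\Omega$ be uniquely ergodic. For any metric tiling graph, $\mathcal{GL}\subset\overline L^{-1}\mathfrak S_\Omega\cap[0,\infty)$. For the normalized Laplacian or the adjacency matrix of a discrete decorated $\mathbb Z$-graph, $\mathcal{GL}\subset\overline V^{-1}\mathfrak S_\Omega\cap[0,1]$.*

**Theorem 2.4** ([S, Theorem 8.4]). *Let $a_1=\lfloor1/\alpha\rfloor$. Put $\lambda_*=(a_1+1)\alpha/2$ if $a_1$ is odd, and $\lambda_*=1-a_1\alpha/2$ if $a_1$ is even. For the adjacency matrix of the Sturmian comb,*
$$(1+\alpha)\,\mathcal{GL}=(\mathbb Z+\alpha\mathbb Z)\cap\big([0,\lambda_*]\cup[1+\alpha-\lambda_*,\,1+\alpha]\big).$$

## 3. Preliminaries

The support of a unique invariant measure is minimal, so we may assume throughout that $\Omega$ is minimal. The spectrum is then independent of $\omega$, because a compactly supported approximate eigenfunction can be copied to any other graph of the family. We also use the standard fact that the spectrum is the support of $dN$.

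### 3.1. Jacobi families

Let $b,c:\Omega\to\mathbb R$ be locally constant, with $c$ nowhere zero. Put
$$(J_\omega u)(n)=b(S^n\omega)u(n)-c(S^n\omega)u(n+1)-c(S^{n-1}\omega)u(n-1).$$
The transfer matrices, acting on $(u(0),\,c(S^{-1}\omega)u(-1))$, are
$$A(\omega)=\frac1{c(\omega)}\begin{pmatrix}b(\omega)&-1\\c(\omega)^2&0\end{pmatrix},\qquad A_n(\omega)=A(S^{n-1}\omega)\cdots A(\omega).$$
We quote two general results.

**(J)** ([J, AZ]; [DFLY, Theorem 1.2].) $J_\omega$ is invertible if and only if $\|A_n(\omega')\|\ge C\theta^n$ for some $C>0$, $\theta>1$, all $n\ge0$ and all $\omega'\in\Omega$. In that case $A$ has a continuous invariant field of real lines.

**(DL)** ([DL, Theorem 1].) Under Boshernitzan's condition, $n^{-1}\log\|A_n(\omega)\|$ converges uniformly on $\Omega$ to the Lyapunov exponent.

The matrix $A(\omega)$ acts on slopes by $t\mapsto c^2/(b-t)$. In the coordinate $t=-\cot\pi x$ this is an orientation-preserving homeomorphism of $\mathbb R/\mathbb Z$. Let $\Phi_\omega$ be its lift to $\mathbb R$ with $\Phi_\omega(0)=\frac12$. Write $\operatorname{ind}$ for the number of nonpositive eigenvalues.

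**Lemma 3.1** (Sturm). *Uniformly in $\omega$, $n$ and $x$,*
$$\operatorname{ind}J_\omega|_{[0,n-1]}=\Phi_{S^{n-1}\omega}\circ\dots\circ\Phi_\omega(x)-x+O(1).$$

*Proof.* The difference $\lfloor\Phi_\omega(x)\rfloor-\lfloor x\rfloor$ is $1$ if $t$ is finite and $b-t\le0$, and is $0$ otherwise. Along the orbit of $x=\frac12$, the numbers $b-t$ are the pivots of Gaussian elimination. If none vanishes, Sylvester's law shows that the index is the integer part of the image of $\frac12$. In general, apply this to $J_\omega-\varepsilon$ and let $\varepsilon\downarrow0$. Finally, the displacement of a lift varies with $x$ by less than $1$. ∎

### 3.2. Eliminating the tiles

Let $z$ lie outside the spectrum of $T_a$ with Dirichlet conditions at $v_1^a,v_2^a$. For $\xi\in\mathbb C^2$, let $f_\xi$ solve $-f''=zf$ on $T_a$, with values $\xi$ at these two vertices and Kirchhoff conditions elsewhere. The sums of its outgoing derivatives at the two vertices are $-\Lambda_a(z)\xi$, where
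$$\Lambda_a(z)=\begin{pmatrix}p_a&-c_a\\-c_a&r_a\end{pmatrix},\qquad\langle\Lambda_a(z)\xi,\xi\rangle=\|f_\xi'\|^2-z\|f_\xi\|^2.\tag{3.1}$$
The entries are meromorphic in $z$ and real on $\mathbb R$. By the maximum principle, $c_a>0$ for $z<0$. So the Dirichlet eigenvalues of the tiles and the real zeros of the $c_a$ form a closed discrete set $\mathcal B$.

Let $J_\omega(z)$ and $A(\omega,z)$ correspond to $b=r_{\omega(-1)}+p_{\omega(0)}$ and $c=c_{\omega(0)}$. Let $d_a(E)$ count the Dirichlet eigenvalues $\le E$ of $T_a$.

**Lemma 3.2.** *Let $E\in\mathbb R\setminus\mathcal B$. Then $H_\omega-E$ is invertible if and only if $J_\omega(E)$ is, and their kernels are isomorphic. The part of $\Gamma_\omega$ between $o_0$ and $o_n$, with Dirichlet ends, has*
$$\sum_{j=0}^{n-1}d_{\omega(j)}(E)+\operatorname{ind}J_\omega(E)|_{[1,n-1]}$$
*eigenvalues $\le E$.*

*Proof.* The space $H^1(\Gamma_\omega)$ is the topological direct sum of two subspaces: the functions vanishing at all $o_n$, and the functions equal to some $f_\xi$ on every tile. The values at the $o_n$ identify the second with $\ell^2(\mathbb Z)$. Integration by parts shows that the two are orthogonal for the form $\|f'\|^2-E\|f\|^2$. On the first, this form belongs to the decoupled Dirichlet tiles and is boundedly invertible. On the second, it is the form of $J_\omega(E)$, by (3.1). The same splitting on the truncated graph gives the count. ∎

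## 4. Zero measure Cantor spectrum – proofs

Assume the hypotheses of Theorem 2.2. Let $\gamma(z)$ be the Lyapunov exponent of $A(\cdot,z)$, and let $\mathcal Z=\{E\in\mathbb R\setminus\mathcal B:\gamma(E)=0\}$. By (DL), (J) and Lemma 3.2,
$$\operatorname{Spec}(H_\omega)\subset\mathcal Z\cup\mathcal B.\tag{4.1}$$

### 4.1. The $m$-functions

Cut $\Gamma_\omega$ at $o_0$ into halves $\Gamma_\omega^\pm$. For $z\notin[0,\infty)$, each half carries a unique $L^2$ solution equal to $1$ at $o_0$. Let $m^\pm_\omega(z)$ be the sum of its outgoing derivatives there. These functions are analytic and map $\mathbb C_+$ into $\mathbb C_+$. For real $E$, we write $m^\pm_\omega(E)$ for the boundary value, which exists almost everywhere.

Let $a=\omega(0)$, and let $y_\omega$ be the value at $o_1$ of the right solution. The definition of $\Lambda_a$ and the Kirchhoff condition give
$$\Lambda_a(1,y_\omega)^T=(-m_\omega^+,\;m^+_{S\omega}y_\omega)^T.\tag{4.2}$$
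Put $\Psi_{a,z}(w)=-r_a+c_a^2/(p_a-w)$. By (4.2) and its mirror image,
$$m^-_{S\omega}=\Psi_{a,z}(m^-_\omega),\qquad-m^+_{S\omega}=\Psi_{a,z}(-m^+_\omega),\tag{4.3}$$
the latter when $c_a(z)\ne0$.

Let $z,w\in\mathbb C_+$. By (3.1), $\operatorname{Im}p_a<0$, and $\operatorname{Im}\Psi_{a,z}(w)\ge\operatorname{Im}z\,\|f_\xi\|^2$ for $\xi=(c_a/(p_a-w),1)$. So $\Psi_{a,z}$ maps $\mathbb C_+$ into a compact subset of $\mathbb C_+$, and is a uniform contraction of the hyperbolic metric. Hence, uniformly in the letters,
$$\operatorname{diam}\,\Psi_{a_n,z}\circ\dots\circ\Psi_{a_1,z}(\mathbb C_+)\to0.\tag{4.4}$$
In particular $m^-_\omega(z)$ is continuous in $\omega$. By symmetry, so is $m^+_\omega(z)$.

### 4.2. Kotani theory

**Lemma 4.1.** *If $|\mathcal Z|>0$, there is a set $K$ of positive measure such that, for every $\eta\in\Omega$, we have $m^-_\eta=-\overline{m^+_\eta}$ almost everywhere on $K$.*

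*Proof.* **Step 1: A nonreal boundary value.** Take a small disc $D$ around a density point of $\mathcal Z$, on whose closure all $\Lambda_a$ are analytic and all $c_a\ne0$. For $z=E+i\varepsilon\in D\cap\mathbb C_+$, (3.1) and (4.2) give
$$\operatorname{Im}m^+_\omega-|y_\omega|^2\operatorname{Im}m^+_{S\omega}=\varepsilon\|f_{(1,y_\omega)}\|^2\ge\delta\varepsilon,$$
with $\delta>0$ independent of $z$ and $\omega$. Divide by $\operatorname{Im}m^+_\omega$, use $1-x\le-\log x$, and integrate:
$$\delta\varepsilon\int\frac{d\mu}{\operatorname{Im}m^+_\omega(z)}\le-2\int\log|y_\omega|\,d\mu=2\gamma(z).\tag{4.5}$$
For the last equality, note that $A(\omega,z)$ sends $(1,r_{\omega(-1)}-m^+_\omega)$ to $y_\omega\cdot(1,r_{\omega(0)}-m^+_{S\omega})$. It is therefore continuously conjugate to a triangular cocycle with diagonal entries $y_\omega^{\pm1}$.

The function $\gamma$ is subharmonic on $D$, as the decreasing limit of $2^{-k}\int\log\|A_{2^k}\|\,d\mu$. It is harmonic off $\mathbb R$, by (4.5) and $\gamma(\bar z)=\gamma(z)$. After shrinking $D$, Riesz's theorem gives
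$$\gamma(z)=\int\log|z-t|\,d\sigma(t)+h(z),$$
with $h$ harmonic and $\sigma$ a finite measure on $\mathbb R$. Up to a bounded term, $\partial_\varepsilon\gamma(E+i\varepsilon)$ is thus a Poisson integral of $\sigma$, which stays bounded as $\varepsilon\downarrow0$ for almost every $E$. So $\gamma(E+i\varepsilon)=O(\varepsilon)$ for almost every $E\in\mathcal Z\cap D$.

By (4.5), Fatou's lemma and Fubini's theorem, there are $\omega\in\Omega$ and $K\subset\mathcal Z$ with $|K|>0$ such that $m^+_\omega(E)\in\mathbb C_+$ for $E\in K$.

**Step 2: Passing to every sequence.** Given $\eta$, choose $n_k\to\infty$ with $\omega_k:=S^{n_k}\omega\to\eta$. Put $\Psi^k_z=\Psi_{\omega(n_k-1),z}\circ\dots\circ\Psi_{\omega(0),z}$. For $z,w\in\mathbb C_+$, (4.3), (4.4) and continuity give $\Psi^k_z(w)\to m^-_\eta(z)$ and $m^+_{\omega_k}(z)\to m^+_\eta(z)$.

If uniformly bounded analytic functions converge pointwise in $\mathbb C_+$, their boundary values converge weak-$*$ in $L^\infty$, because Poisson kernels span a dense subspace of $L^1$. With $C(w)=(w-i)/(w+i)$, we obtain
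$$C(\Psi^k_E(w))\rightharpoonup C(m^-_\eta(E)),\qquad C(m^+_{\omega_k}(E))\rightharpoonup C(m^+_\eta(E)).\tag{4.6}$$

For $E\in K$ the maps $\Psi^k_E$ are real hyperbolic isometries, and $C$ is Lipschitz from the hyperbolic to the Euclidean metric. So on $K$ the first limit persists when $w$ is a measurable function of $E$ with values in $\mathbb C_+$. Indeed, it holds for countably valued functions, and these approximate any measurable function uniformly in the hyperbolic metric.

Take $w(E)=-\overline{m^+_\omega(E)}$. Then $\Psi^k_E(w(E))=-\overline{m^+_{\omega_k}(E)}$ by (4.3). Since $C(-\bar w)=\overline{C(w)}$, the two limits in (4.6) are complex conjugates on $K$. This is the claim. ∎

### 4.3. Recognizing the first tile

**Lemma 4.2.** *If $\eta,\eta'\in\Omega$ and $\eta(0)\ne\eta'(0)$, then $m^+_\eta\not\equiv m^+_{\eta'}$.*

*Proof.* Consider a half-graph whose root $o$ has a unique shortest edge, of length $\ell$ and with far end $v_*$. Let $f$ be the $L^2$ solution at $z=-\kappa^2$ with $f(o)=1$, and let $\kappa\to\infty$. Write $v_e$ for the far end of an edge $e$ at $v$, and count loops twice. The sum
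$$\sum_{e\sim v}\Big(f(v)\coth\kappa\ell_e-\frac{f(v_e)}{\sinh\kappa\ell_e}\Big)$$
vanishes for $v\ne o$, and equals $M:=-m^+(-\kappa^2)/\kappa$ for $v=o$.

The finite number $s=\sup_{v\ne o}|f(v)|$ therefore satisfies $s\le O(e^{-\kappa\ell})+o(1)s$, so $s=O(e^{-\kappa\ell})$. If $v_*\ne o$, the equation at $v_*$ then gives $f(v_*)=(2/\deg v_*+o(1))e^{-\kappa\ell}$. A loop $e$ at $o$ contributes $2\tanh(\kappa\ell_e/2)$ to $M$. Thus
$$M=\deg o+4\sum_{\text{loops }e\text{ at }o}\ \sum_{j\ge1}(-1)^je^{-j\kappa\ell_e}+(\tau+o(1))e^{-2\kappa\ell},$$
where $\tau=0$ if $v_*=o$, and $\tau=2-4/\deg v_*$ otherwise.

Now compare two such half-graphs, neither with $\deg v_*=2$. If the root degrees differ, then $M\not\equiv M'$. Suppose they agree and $\ell<\ell'$. If $v_*=o$, then $M-M'\sim-4e^{-\kappa\ell}$. Otherwise the coefficient of $e^{-2\kappa\ell}$ in $M-M'$ lies in $\tau+4\mathbb Z$, and is nonzero because $0<|\tau|\le2$. So $m^+$ determines both $\deg o$ and $\ell$.

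By conditions (1) and (2), this proves the lemma unless one sequence, say $\eta$, begins with the interval tile. Then it begins with $k\ge1$ intervals followed by another tile $T_b$. After erasing vertices of degree two, $\Gamma^+_\eta$ starts with a single edge of length $kL+s_b$, whose far end does not have degree two. Equality of the $m$-functions would force $s_{\eta'(0)}=kL+s_b$, contrary to (3). ∎

### 4.4. Proof of Theorem 2.2

An aperiodic subshift has arbitrarily long words with two right extensions. By compactness, there are $\eta,\eta'\in\Omega$ that agree at all negative integers and differ at $0$. Then $m^-_\eta=m^-_{\eta'}$.

If $|\mathcal Z|>0$, Lemma 4.1 shows that $m^+_\eta$ and $m^+_{\eta'}$ have equal boundary values on a set of positive measure. They are then identical, contrary to Lemma 4.2. So $|\mathcal Z|=0$. By (4.1) the spectrum is null, and hence nowhere dense.

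Suppose $E\notin\mathcal B$ is isolated in the spectrum. It is then an eigenvalue of every $H_\omega$, so the projection $P_\omega$ onto $\ker J_\omega(E)$ has rank one or two. Thus
$$1\le\sum_{n\in\mathbb Z}\int\langle P_\omega\delta_n,\delta_n\rangle\,d\mu\le2.$$
This is impossible, since all terms are equal. The isolated points therefore lie in the closed discrete set $\mathcal B$, and removing them creates no new ones. ∎

## 5. Gap labelling – proofs

If $g:\Omega\to\mathbb Z$ is continuous, the map $[\omega,t]\mapsto tg(\omega)\bmod1$ on the suspension has rotation rate $\int g\,d\mu$. So $\int g\,d\mu\in\mathfrak S_\Omega$.

**Lemma 5.1.** *Let $\Omega$ be uniquely ergodic and $J_\omega$ invertible. Then $n^{-1}\operatorname{ind}J_\omega|_{[0,n-1]}\to\int g\,d\mu$ for some continuous $g:\Omega\to\mathbb Z$.*

*Proof.* The invariant field in (J) is a continuous map $\Omega\to\mathbb R/\mathbb Z$. Lift it, on each set of a fine clopen partition, to a continuous $x:\Omega\to\mathbb R$. By invariance, $g(\omega)=\Phi_\omega(x(\omega))-x(S\omega)$ is an integer. By Lemma 3.1, the index is $\sum_{j=0}^{n-1}g(S^j\omega)+O(1)$. ∎

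*Proof of Theorem 2.3.* The manner of truncation changes eigenvalue counts at a fixed energy by $O(1)$. Since $N$ is constant on a gap, we may choose $E$ in the gap outside any discrete set. In the metric case take $E\notin\mathcal B$. Lemmas 3.2 and 5.1 give
$$\overline L\,N(E)=\int\big(d_{\omega(0)}(E)+g(\omega)\big)\,d\mu\in\mathfrak S_\Omega.$$

In the discrete case, the block of the operator on the non-base vertices is a direct sum of finite matrices $D_{\omega(n)}$. Take $E$ outside their spectra. The Schur complement onto the base vertices is then an invertible Jacobi family. Inertia is additive under Schur complements, so the same formula holds for $\overline V\,N(E)$, with $d_a(E)=\operatorname{ind}(D_a-E)$. ∎

## 6. Dry Ten Martini Problem – proofs

### 6.1. Opening the gaps

Let $\beta_0,\beta_1$ be continuous, strictly decreasing functions on an open interval $I$, with $\beta_0(E)\ne\beta_1(E)$ throughout. Consider the Jacobi family over $\Omega_\alpha$ with $c=-1$ and $b=\beta_{\omega(0)}(E)$, and put
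$$\rho(E)=\lim_{n\to\infty}n^{-1}\operatorname{ind}J_\omega(E)|_{[0,n-1]}.$$
The index is additive under concatenation up to a bounded error. So, by unique ergodicity, the limit exists uniformly in $\omega$. It is nondecreasing in $E$.

**Theorem 6.1.** *If $\lambda\in\mathbb Z+\alpha\mathbb Z$ and $\inf_I\rho<\lambda<\sup_I\rho$, then $\rho=\lambda$ on an interval of positive length.*

*Proof.* Suppose not. Then there is $E_*\in I$ with $\rho<\lambda$ to its left and $\rho>\lambda$ to its right.

**Step 1: Words and lifts.** Write $\lambda=(1-\alpha)k_0+\alpha k_1$ with $k_0,k_1\in\mathbb Z$. Let $\Phi^E_a$ be the lift of $\varphi_a(t)=1/(\beta_a(E)-t)$ from Section 3.1, and put $F^E_a=\Phi^E_a-k_a$. For a word $w=w_1\dots w_j$, put $F_w=F_{w_j}\circ\dots\circ F_{w_1}$. By Lemma 3.1, along subwords of $\Omega_\alpha$ with $|w|\to\infty$,
$$\frac{F^E_w(x)-x}{|w|}\to\rho(E)-\lambda\quad\text{uniformly in }x.\tag{6.1}$$
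The value $F^E_a(x)$ is strictly increasing in $E$ unless $x\in\mathbb Z$, in which case it is a constant in $\frac12+\mathbb Z$. Hence $F^E_w(x)$ is strictly increasing in $E$ for every $x$ once $|w|\ge2$.

We use the standard pairs of $\alpha$ [L, Section 2.2]. Starting from $(u_0,v_0)=(0,1)$, they are generated by the moves
$$(u,v)\mapsto(u,uv),\qquad(u,v)\mapsto(vu,v),$$
in the order given by the continued fraction of $\alpha$. Both moves occur infinitely often, and all $u_n,v_n$ are subwords of $\Omega_\alpha$. In the free group on two letters, each pair is a generating pair, and both moves preserve $(uv)^{-1}vu$.

Let $n$ be large and $w\in\{u_n,v_n\}$. By (6.1) and monotonicity, for each $x$ there is a unique energy $E=e_w(x)$ with $F^E_w(x)=x$. The function $e_w$ is continuous and periodic, and
$$e_{u_n},\,e_{v_n}\to E_*\quad\text{uniformly}.\tag{6.2}$$
From now on $n$ is large.

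**Step 2: The two maps move in opposite directions.** Since $\beta_0\ne\beta_1$, the maps $\varphi_0,\varphi_1$ agree only at $\infty$, which they send to $0$. So they have no common fixed point. The Möbius maps of $u_n,v_n$ generate the same group, so they have none either. Thus $e_{u_n}(x)\ne e_{v_n}(x)$ for all $x$. The moves are symmetric in $u$ and $v$, so by continuity we may assume that $e_u<e_v$ everywhere for some pair $(u,v)$.

Suppose the next pair is $(u,uv)$.

- At $E=e_u(x)$ we have $F_{uv}(x)=F_v(x)<x$. Hence $e_u<e_{uv}$, and the order persists.
- At $E=e_v(y)$, the point $x=F_u^{-1}(y)$ satisfies $x<y=F_{uv}(x)$. Hence $e_{uv}(x)<e_v(y)$, and so $\min e_{uv}<\min e_v$.

Symmetrically, the other move gives $e_{vu}<e_v$ and $\max e_{vu}>\max e_u$. So $\max e_{u_n}$ is nondecreasing and $\min e_{v_n}$ is nonincreasing. By (6.2), $e_{u_n}\le E_*\le e_{v_n}$. That is,
$$P_n:=F^{E_*}_{u_n}\ge\mathrm{id},\qquad Q_n:=(F^{E_*}_{v_n})^{-1}\ge\mathrm{id}.$$

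**Step 3: The Euclidean algorithm.** The two moves read
$$(P_n,Q_n)=(P_{n+1},\,P_{n+1}\circ Q_{n+1}),\qquad(P_n,Q_n)=(P_{n+1}\circ Q_{n+1},\,Q_{n+1}).$$
So $P_n$ and $Q_n$ decrease pointwise to nondecreasing maps $P,Q\ge\mathrm{id}$. Both moves occur infinitely often, and $P_{n+1}\circ Q_{n+1}\ge P\circ Q$. Therefore
$$\min(P,Q)\ge P\circ Q\ge\max(P,Q),$$
which means that $P=Q=P\circ P$.

The map $P$ is nondecreasing and upper semicontinuous, hence right-continuous. Let $y=P(0)$, a fixed point of $P$. The points $P(y+\delta)\ge y+\delta$ are also fixed, and tend to $y$ as $\delta\downarrow0$. So $P$ has three fixed points that are distinct modulo $1$.

The Möbius maps underlying $P_n$ and $Q_n$ converge to the identity at these three points, and hence in $\mathrm{PSL}(2,\mathbb R)$. The map of the word $(u_nv_n)^{-1}v_nu_n$ does not depend on $n$, so it is the identity. Thus $\varphi_0$ and $\varphi_1$ commute at $E_*$. But $\varphi_0\varphi_1(\infty)=1/\beta_0\ne1/\beta_1=\varphi_1\varphi_0(\infty)$, a contradiction. ∎

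**Remark 6.2.** With $\beta_a(E)=aV-E$ and $V\ne0$, Theorem 6.1 and Lemma 5.1 give the main theorem of [BBL1].

### 6.2. Proof of Theorem 2.4

Let $E<0$. In the adjacency matrix minus $E$, the block of the pendant vertices is $-E>0$. Its Schur complement is the Jacobi family above with
$$\beta_0(E)=-E,\qquad\beta_1(E)=-E+1/E.$$
So $(1+\alpha)N=\rho$ on $I=(-\infty,0)$, and Theorem 6.1 applies there. Clearly $\rho=0$ near $-\infty$.

We claim that $\rho(-\varepsilon)=\lambda_*$ for all small $\varepsilon>0$. The runs of zeros in $\omega|_{[0,n-1]}$ are paths with at most $a_1$ vertices. Let $X_+$ be spanned by the eigenvectors of these paths with nonnegative eigenvalue. Let $X_-$ be spanned by their other eigenvectors and by the sites where $\omega=1$.

The form of $J_\omega(-\varepsilon)$ is at least $\varepsilon$ on $X_+$. For $\xi+\zeta\in X_-$, with $\xi$ supported on the ones and $\zeta$ on the zeros, it is at most
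$$(2+\varepsilon-1/\varepsilon)\|\xi\|^2+4\|\xi\|\|\zeta\|-(\delta-\varepsilon)\|\zeta\|^2,$$
where $\delta>0$ depends only on $a_1$. This is negative definite for small $\varepsilon$, so the index equals $\dim X_-$.

A path with $k$ vertices has $\lfloor k/2\rfloor$ negative eigenvalues. The ones have frequency $\alpha$, and consecutive ones are at distance $a_1$ or $a_1+1$. These distances must therefore have frequencies $(a_1+1)\alpha-1$ and $1-a_1\alpha$. Hence
$$\rho(-\varepsilon)=\alpha+\big((a_1+1)\alpha-1\big)\Big\lfloor\frac{a_1-1}2\Big\rfloor+(1-a_1\alpha)\Big\lfloor\frac{a_1}2\Big\rfloor=\lambda_*.$$

Together with Theorem 6.1, this shows that $(1+\alpha)N$ takes every value in $(\mathbb Z+\alpha\mathbb Z)\cap[0,\lambda_*]$ on an open interval, which then lies in a gap. By Theorem 2.3 and monotonicity, no other labels occur at negative energies.

The comb is bipartite, so the labels at positive energies are the reflections of these about $\frac12$. Finally, $2\lambda_*<1+\alpha$, so $N$ jumps at $0$, and $0$ lies in no gap. ∎

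## 7. Discussion and further remarks

### 7.1. The assumptions on the tiles

**Example 7.1.** Let $T_0$ be an interval of length $2$. Let $T_1$ be an edge of length $1$ starting at $v_1$, followed by two parallel unit edges ending at $v_2$. Let $T_2$ be the same, with first edge of length $3$. Let $\Omega$ be generated by the image of the Fibonacci subshift under $0\mapsto01$, $1\mapsto2$. It is minimal, aperiodic and linearly recurrent, so it satisfies Boshernitzan's condition.

All hypotheses of [S, Theorem 3.3] hold. However, $T_0$ followed by $T_1$ is isometric to $T_2$. So $\Gamma_\omega$ is a periodic necklace, and its spectrum contains intervals.

The degree condition in (2) cannot be omitted either. Attach a loop of length $10$ at $v_1$ in both $T_0$ and $T_2$. The graph is still periodic, while (1) and (3) hold. As we read it, the tile assumption of [BS2] admits this second example.

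### 7.2. Scope

Theorem 2.3 gives the extension to tiling graphs proposed in the discussion section of [S]. We have not reproved two further results of [S]: the generic absence of isolated eigenvalues for decorated graphs, and the sizes of the jumps of $N$ for metric combs. Its classification of spectral bands is not needed here.
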